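\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Inf}{\mathbb{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Optimal exponents for quasirandom Cayley hypergraphs}
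\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castro-Silva proved that a subset of a finite abelian group is $2\varepsilon^c$-uniform of degree $d$ whenever its $k$-uniform Cayley hypergraph has $d$-discrepancy at most $\varepsilon$, with $1/c$ doubly exponential in $k$. We show that the best possible $c$ has order $k^{-d}$, for every fixed $d$. More precisely, for $d\ge2$, a set whose balanced function has $U^{d+1}$-norm $\eta$ has discrepancy at least $\pi^{-\binom kd}(\eta/2)^{E}$, where $E=O_d(k^{d-2}\log k)$. The base $\pi$ is optimal, and $E$ must grow at least like $\log k$. For $d=2$ the optimal $E$ therefore has order exactly $\log k$.
\end{abstract}

\section{Introduction}

Additive sets and hypergraphs each carry a hierarchy of notions of quasirandomness, and Cayley hypergraphs allow one to compare the two. The hierarchies are known to agree level by level, up to polynomial losses. This paper concerns the true size of those losses.

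\subsubsection*{Discrepancy and uniformity}

Let $G$ be a finite abelian group, let $A\subseteq G$ have density $\delta$, and let $k>d\ge1$. We identify sets with their indicator functions. The edges of the \emph{Cayley hypergraph} $\Gamma^{(k)}_A$ are the tuples $x\in G^k$ whose sum $\Sigma x=x_1+\dots+x_k$ lies in $A$. For $F:G^k\to\C$ put
$$\|F\|_{\square^k_d}=\max_{S_B\subseteq G^B}\Big|\E_{x\in G^k}F(x)\prod_{B\in\binom{[k]}d}S_B(x_B)\Big|.$$
The \emph{$d$-discrepancy} of the hypergraph is $\disc_d(\Gamma^{(k)}_A)=\|(A-\delta)\circ\Sigma\|_{\square^k_d}$. If it is at most $\varepsilon$, the hypergraph is called \emph{$\varepsilon$-quasirandom of order $d$}.

On the additive side, write $\Delta_hf(y)=f(y+h)\overline{f(y)}$. The Gowers norms are given by $\|f\|_{U^1}=|\E f|$ and $\|f\|_{U^{d+1}}^{2^{d+1}}=\E_h\|\Delta_hf\|_{U^d}^{2^d}$. The set $A$ is \emph{$\varepsilon$-uniform of degree $d$} if $\|A-\delta\|_{U^{d+1}}\le\varepsilon$.

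\subsubsection*{Earlier work}

Aigner-Horev and H\`an~\cite{AH} showed that these two properties are polynomially equivalent when $d=1$. Castro-Silva~\cite{CS} extended this to all $d$. In one direction, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:easy}
\|f\circ\Sigma\|_{\square^k_d}\le\|f\|_{U^{d+1}}.
\end{equation}
The main theorem of~\cite{CS} is the converse: for all $G$, $A$ and $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:converse}
\disc_d(\Gamma^{(k)}_A)\le\varepsilon\quad\Longrightarrow\quad\|A-\delta\|_{U^{d+1}}\le2\varepsilon^{c},
\end{equation}
where $c=2^{-(d+2)(2d+2)^k}$. We know of no later improvement of this exponent for general groups.

In $\F_p^n$ with $p$ fixed, much better bounds for $d=2,3$ follow from the polynomial inverse theorems of Gowers, Green, Manners and Tao~\cite{GGMT1,GGMT2} and of Green and Peluse~\cite{GP}. For groups of odd order, Raghavan~\cite{Rag} obtained a $U^3$ inverse theorem whose bounds fall just short of polynomial, so it does not yield an exponent in~\eqref{eq:converse}.

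\subsubsection*{Our results: the size of the exponents}

Let $c^*_{k,d}$ be the supremum of the exponents $c$ for which~\eqref{eq:converse} always holds. Our first result determines its order for every fixed $d$, and its value up to a factor of $3$ once $k$ is large.

\begin{thm}\label{thm:exponent}
Let $k>d\ge1$ and put $b=\binom kd\log_2\pi$. Then
$$\frac1{\max\{b,\ 2^{d+1}k^{d-1}\}}\le c^*_{k,d}\le\frac3b.$$
In particular, $c^*_{k,d}=\Theta_d(k^{-d})$.
\end{thm}

The exponent in~\eqref{eq:converse} has to absorb two different losses: a factor depending only on $k$ and $d$, and a power of the Gowers norm. The next theorem separates them.

\begin{thm}\label{thm:main}
Let $k>d\ge1$, let $A$ be a subset of density $\delta$ in a finite abelian group, and put $\eta=\|A-\delta\|_{U^{d+1}}$.
\begin{itemize}
\item[$(i)$] We have $\disc_d(\Gamma^{(k)}_A)\ge\pi^{-\binom kd}\,\eta^{2^{d+1}k^{d-1}}$.
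\item[$(ii)$] If $d\ge2$, then $\disc_d(\Gamma^{(k)}_A)\ge\pi^{-\binom kd}\,(\eta/2)^{C(2k)^{d-2}\log k}$ for an absolute constant $C$.
\end{itemize}
\end{thm}

For $d=1$ the power of $\eta$ can be taken to be $2$, and one might expect a power independent of $k$ for every $d$. This is false.

\begin{thm}\label{thm:sharp}
Let $k>d\ge1$.
\begin{itemize}
\item[$(i)$] As the prime $p$ tends to infinity, there are sets $A\subseteq\F_p$ with $\|A-\delta\|_{U^{d+1}}\ge\frac14-o(1)$ and $\disc_d(\Gamma^{(k)}_A)\le\pi^{-\binom kd}+o(1)$.
\item[$(ii)$] Let $d\ge2$ and $K,E>0$. If $\disc_d(\Gamma^{(k)}_A)\ge K\|A-\delta\|_{U^{d+1}}^E$ for all $G$ and $A$, then $E\ge a_d\log k$, where $a_d>0$ depends only on $d$.
\end{itemize}
\end{thm}

For fixed $d$ and $0<\eta<1/4$, the infimum of the discrepancy over sets with Gowers norm at least $\eta$ is thus $\pi^{-(1+o(1))\binom kd}$ as $k\to\infty$. For $d=2$, the best power $E$ in Theorem~\ref{thm:sharp}$(ii)$ is $\Theta(\log k)$. For $d\ge3$ we do not determine the order of this power. It lies between $\log k$ and $k^{d-2}\log k$, and we conjecture that $\log k$ is correct.

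Theorem~\ref{thm:exponent} needs only the elementary arguments of Sections~\ref{sec:basic}, \ref{sec:order} and~\ref{sec:pi}. Theorem~\ref{thm:main}$(ii)$ also uses the entropy method of~\cite{GGMT1,GGMT2}, including the main theorem of~\cite{GGMT2}, and a minimisation argument of Raghavan~\cite{Rag}.

\section{Preliminaries: norms, sumsets and entropy}

\subsection{Basic definitions and notation}\label{sec:basic}

We write $e(t)=e^{2\pi it}$. A function is \emph{bounded} if its modulus is at most $1$. Inner products, $L^p$-norms and Fourier coefficients on $G$ are normalised by averaging. Implied constants are absolute unless indicated otherwise.

\begin{definition}[Products]
A \emph{$d$-product} is a product of bounded complex functions, each depending on at most $d$ of the variables. For $f:G\to\C$, let $\|f\|_{k,d}$ be the maximum of $|\E_{x\in G^k}f(\Sigma x)U(x)|$ over all $d$-products $U$.
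\end{definition}

This quantity is invariant under translations of $f$. It is compared with the cut norm as follows; the case of matrices appears in~\cite{BBLM}.

\begin{lem}\label{lem:pi}
$\|f\|_{k,d}\le\pi^{\binom kd}\|f\circ\Sigma\|_{\square^k_d}$.
\end{lem}

\begin{proof}
Group the factors of $U$ into one function $u_B$ for each $B\in\binom{[k]}d$, and substitute
$$u_B=\pi\int_0^1\!\!\int_0^1e(\theta)\,\one\big[\re(e(-\theta)u_B)>0,\ |u_B|>t\big]\,dt\,d\theta.\qedhere$$
\end{proof}

\subsection{Sumsets and positive definite functions}

We write $mA$ for an iterated sumset and $m\cdot A$ for a dilate. We use three standard results, all found in~\cite{TV}.
\begin{itemize}
\item (Pl\"unnecke--Ruzsa) If $|A+A|\le K|A|$, then $|mA-nA|\le K^{m+n}|A|$.
\item (Ruzsa covering) Any set $S$ is covered by at most $|S+A|/|A|$ translates of $A-A$.
\item (Balog--Szemer\'edi--Gowers) If $A_0$ has at least $|A_0|^3/K$ additive quadruples, with $K\ge2$, then some $A\subseteq A_0$ has $|A|\ge K^{-O(1)}|A_0|$ and $|A+A|\le K^{O(1)}|A|$.
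\end{itemize}

A function on a finite abelian group is \emph{doubly positive} if both it and its Fourier transform are nonnegative. This property is preserved by products and by composition with homomorphisms. If $W$ is a projective unitary representation, then $z\mapsto|\langle W_zf,f\rangle|^2$ is doubly positive, since it is a diagonal matrix coefficient of the ordinary representation $W\otimes\overline W$.

\begin{lem}\label{lem:positive}
Let $F$ be doubly positive. Its sum over a subgroup is at least its sum over any coset of that subgroup. Moreover, for any function $\mu\ge0$ and nonempty sets $S,D$,
$$\sum_{z,z'}\mu(z)\mu(z')F(z-z')\ge\frac{\mu(S)^2}{|D+S-S|}\sum_{w\in D}F(w).$$
\end{lem}

\begin{proof}
By Fourier expansion, $t\mapsto\sum_{z,z'}\mu(z)\mu(z')F(z-z'+t)$ is largest at $t=0$. For the first claim, let $\mu$ be the indicator of the subgroup. For the second, average over $t\in D+S-S$ and keep only the terms with $z,z'\in S$.
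\end{proof}

\subsection{Entropy}

We write $\Ent$ for Shannon entropy and $\Inf$ for mutual information.

\begin{definition}[Mixtures]
A \emph{mixture} $\bX=(X,\Xi)$ consists of a random variable $X$ in a finite abelian group and finite-valued \emph{side information} $\Xi$. Its entropy is $\Ent[\bX]=\Ent(X\mid\Xi)$. A \emph{refinement} of $\bX$ is obtained by adding side information. Sums and differences of mixtures are formed from independent copies, keeping all the side information. We put
$$\sigma[\bX]=\Ent[\bX+\bX]-\Ent[\bX],\qquad\dist(\bX;\bY)=\Ent[\bX-\bY]-\tfrac12\Ent[\bX]-\tfrac12\Ent[\bY].$$
\end{definition}

A random variable is a mixture with trivial side information, and a subgroup stands for its uniform distribution. For a subgroup $K$, let $\bX/K$ be the image of $\bX$ in the quotient, and let $\bX_K$ be the refinement of $\bX$ by the coset $X+K$. We need the following facts. The first three are in~\cite[Section~4 and Appendix~A]{GGMT1}, and the last is~\cite[Theorem~1.3]{GGMT2}.
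\begin{itemize}
\item[(E1)] The function $\dist$ is nonnegative and symmetric, and satisfies the triangle inequality. Also
$$0\le\Ent[\bX+\bY+\bZ]-\Ent[\bY+\bZ]\le\Ent[\bX+\bY]-\Ent[\bY].$$
In particular, the entropy $h_{\bY}(n)$ of a sum of $n$ copies of $\bY$ is nondecreasing and concave for $n\ge1$.
\item[(E2)] $\sigma[\bX]\ge\sigma[\bX/K]+\sigma[\bX_K]$.
\item[(E3)] Let $Z',Z''$ be jointly distributed, and let $Z'_w,Z''_w$ be their conditionings on $Z'+Z''=w$. Averaging over the law of $Z'+Z''$,
$$\E_w\dist(Z'_w;Z''_w)\le3\,\Inf(Z':Z'')+2\Ent(Z'+Z'')-\Ent(Z')-\Ent(Z'').$$
\item[(E4)] For random variables $Z',Z''$ in $\F_p^n$ there is a subspace $K$ with $\dist(Z';K)\le O(p^3)\dist(Z';Z'')$.
\end{itemize}

\section{From quasirandomness to uniformity}\label{sec:order}

The proof of Theorem~\ref{thm:main} is an induction on $d$, with the following step.

\begin{lem}\label{lem:step}
Let $k>d\ge2$, $0<a\le1$ and $E\ge2^d$. Suppose that $\|g\|_{k,d-1}\ge(a\|g\|_{U^d})^E$ for all bounded $g:G\to\C$. Then $\|f\|_{k,d}\ge(a\|f\|_{U^{d+1}})^{2kE}$ for all bounded $f:G\to\C$.
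\end{lem}

For part $(ii)$ we start the induction from the next result, which is proved in Section~\ref{sec:quadratic}.

\begin{thm}\label{thm:quadratic}
For $k\ge3$, every finite abelian group $G$ and every bounded $f:G\to\C$, we have $\|f\|_{k,2}\ge(\|f\|_{U^3}/2)^{C\log k}$, where $C$ is absolute.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\chi$ is a character, then $\chi\circ\Sigma$ is a $1$-product. Hence $\|g\|_{k,1}\ge\|\widehat g\|_\infty\ge\|g\|_{U^2}^2\ge\|g\|_{U^2}^4$ for bounded $g$. For $(i)$, iterate Lemma~\ref{lem:step} starting from $a=1$ and $E=4$. For $(ii)$, iterate it starting from Theorem~\ref{thm:quadratic}, where we may assume $C\ge8$. In both cases, finish by applying Lemma~\ref{lem:pi} to $f=A-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Let $E=\max\{b,2^{d+1}k^{d-1}\}$. If the discrepancy is at most $\varepsilon$, then Theorem~\ref{thm:main}$(i)$ and $\eta\le1$ give $\eta^E\le2^b\varepsilon\le2^E\varepsilon$. So~\eqref{eq:converse} holds with $c=1/E$. Conversely, applying~\eqref{eq:converse} to the sets of Theorem~\ref{thm:sharp}$(i)$ gives $\frac14\le2\cdot2^{-bc}$, that is, $c\le3/b$.
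\end{proof}

To prove the lemma we assemble the witnesses for all the derivatives of $f$ into one operator, and take its $k$-th power.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $\mathcal F$ be the convex hull of the functions $\phi_U(y)=\E[U(w)\mid\Sigma w=y]$, where $U$ is a $(d-1)$-product on $G^k$. This class is closed under translation and conjugation. We have
$$\phi_U(y+\Sigma x)=\E[U(w+x)\mid\Sigma w=y].$$
Setting $x_j=\dots=x_k=0$, we see that for $\phi\in\mathcal F$ and fixed $y$, the function $\phi(y+x_1+\dots+x_{j-1})$ is an average of $(d-1)$-products in $x_1,\dots,x_{j-1}$.

For each $h$ choose $\phi_h\in\mathcal F$ with $\E_y\Delta_hf(y)\phi_h(y)=\|\Delta_hf\|_{k,d-1}$, and define $Tg(y)=\E_h\phi_h(y)g(y+h)$. By the hypothesis and Jensen's inequality,
$$\tau:=\langle Tf,f\rangle\ge a^E\,\E_h\|\Delta_hf\|_{U^d}^E\ge(a\|f\|_{U^{d+1}})^{2E}.$$
The self-adjoint operator $S=(T+T^*)/2$ also satisfies $\langle Sf,f\rangle=\tau$. It has the same form as $T$:
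$$Sg(y)=\E_h\psi_h(y)g(y+h),\qquad\psi_h(y)=\tfrac12\big(\phi_h(y)+\overline{\phi_{-h}(y+h)}\big),\qquad\psi_h\in\mathcal F.$$
The spectral measure of $f$ has mass at most $1$, so H\"older's inequality gives $\|S^kf\|_2\ge\langle|S|^kf,f\rangle\ge\tau^k$. Hence for some $y$,
$$\tau^k\le|S^kf(y)|=\Big|\E_{x\in G^k}f(y+\Sigma x)\prod_{j=1}^k\psi_{x_j}(y+x_1+\dots+x_{j-1})\Big|.$$
For each value of $x_j$, the $j$-th factor is the expectation of a random $(d-1)$-product in the earlier variables. Choose these independently for all $j$ and all values of $x_j$. This writes the whole product as an average of $d$-products, so $\|f\|_{k,d}\ge\tau^k$.
\end{proof}

\section{The quadratic case}\label{sec:quadratic}

We now prove Theorem~\ref{thm:quadratic}. Fix a bounded $f$ with $\eta=\|f\|_{U^3}>0$ and put $r=\log(2/\eta)$. We write $\alpha\lesssim_m\beta$ for $\alpha\le m^{O(r)}\beta$, and $\lesssim$ for $\lesssim_k$. Our goal is $\|f\|_{k,2}\gtrsim1$.

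The large Fourier coefficients of the derivatives of $f$ give a set of small doubling in $G\times\widehat G$. From it we build a random walk of $k$ steps which ends in a set of comparable size with probability $\gtrsim1$. Along this walk $f$ correlates with a quadratic phase. Finally we make the steps uniform on $G$. The essential point is that no stage may lose a factor $e^{-r}$ for each step.

\subsection{Four lemmas}

Let $V=G\times\widehat G$, written additively, and let $\pr:V\to G$ be the projection. In this section $A$ denotes a subset of $V$. For $z=(x,\xi)$ and $z'=(x',\xi')$ put
$$W_zg(y)=\overline{\xi(y)}g(y+x),\qquad\omega(z,z')=\xi(x')\overline{\xi'(x)}.$$
The Weyl operators $W_z$ form a projective representation. They satisfy $W_zW_{z'}=\omega(z,z')W_{z'}W_z$ and $\tr W_z=|G|\one[z=0]$, and the bicharacter $\omega$ is alternating and nondegenerate. (See~\cite{CBADG} for this point of view on the $U^3$-norm.) For nonempty $A'\subseteq V$, the functions
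$$P(z)=|\langle W_zf,f\rangle|^2=|\widehat{\Delta_xf}(\xi)|^2,\qquad q_{A'}(z)=|\E_{a\in A'}\omega(z,a)|^2$$
are doubly positive and at most $1$.

The first lemma is a version of the argument of Gowers~\cite{Gow} and of the symmetry argument of Green and Tao~\cite{GT}.

\begin{lem}\label{lem:graph}
There is a set $A\subseteq V$ on which $\pr$ is injective, such that $|A|\ge e^{-O(r)}|G|$, $|A+A|\le e^{O(r)}|A|$, and $P\ge e^{-O(r)}$ on $A$. Moreover, every nonempty $A'\subseteq A$ satisfies
\begin{equation}\label{eq:isotropy}
\sum_{z\in A-A}q_{A'}(z)\ge e^{-O(r)}(|A'|/|G|)^4\,|G|.
\end{equation}
\end{lem}

Fix such a set $A$. The second lemma deals with torsion of small order.

\begin{lem}\label{lem:subgroups}
There are subgroups $H\le V_0\le V$, with $\omega=1$ on $H\times V_0$, such that:
\begin{enumerate}
\item $|(A-A)\cap V_0|\gtrsim|G|$;
\item $H$ is covered by $k^{O(r)}$ translates of $A-A$;
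\item $|V_0/(pV_0+H)|\le p^{O(r)}$ and $|G/(pG+\pr H)|\le p^{O(r)}$ for every prime $p\le k$.
\end{enumerate}
\end{lem}

Here and below, for a \emph{group} $K$ we write $pK$ for its subgroup of multiples of $p$. The third lemma supplies the random walk.

\begin{lem}\label{lem:walk}
Let $S=-S$ be a nonempty subset of a finite abelian group with $|S+S|\le e^\rho|S|$, where $\rho\ge1$. There are independent $S$-valued random variables $Y_1,\dots,Y_k$ and an element $z$ such that
$$\max_{i,y}\Prob(Y_i=y)\le k^{O(\rho)}/|S|,\qquad\Prob(Y_1+\dots+Y_k\in z+S)\ge k^{-O(\rho)}.$$
\end{lem}

The fourth makes the steps uniform.

\begin{lem}\label{lem:extend}
Let $s\ge1$, and let $G_1\le G$ satisfy $|G/(pG+G_1)|\le p^s$ for all primes $p\le k$. Let $v_1,\dots,v_k$ be independent finite-valued random variables. Let $x_i\in G$ be a function of $v_i$ whose law is $G_1$-invariant and has all its probabilities at most $k^s/|G|$. If $g$ is bounded and $|\E\,g(\Sigma x)U(v)|\ge k^{-s}$ for some $2$-product $U$, then $\|g\|_{k,2}\ge k^{-O(s)}$.
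\end{lem}

\subsection{Proof of Theorem~\ref{thm:quadratic}}

Take $H$ and $V_0$ from Lemma~\ref{lem:subgroups}. By its second item and Pl\"unnecke--Ruzsa, $|mA-nA+H|\lesssim|G|$ for $m,n=O(1)$. We use this repeatedly.

\smallskip
\emph{The walk.} Let $A_1=(2A-2A)\cap V_0$, so that $|A_1|\gtrsim|G|$. The set $4A-4A$ is covered by $e^{O(r)}$ translates of $A-A$, each of which meets $V_0$ inside a translate of $A_1$. Thus $|A_1+A_1|\le e^{O(r)}|A_1|$. Apply Lemma~\ref{lem:walk} to $A_1\subseteq V_0$ to obtain $Y_1,\dots,Y_k$ and $z$.

To avoid division by $2$ we work in a covering group, as Jamneshan and Tao do in~\cite{JT}. Let $\widetilde V=V_0\times H$. For $v=(b_v,h_v)\in\widetilde V$ put
$$\iota v=2b_v+h_v=:(x_v,\xi_v)\in V.$$
Let $v_i=(Y_i,h_i)$ with $h_i$ independent and uniform in $H$. Let $\lambda$ be the law of $v_1+\dots+v_k$, and put $\cS=(z+A_1)\times H$. Then
\begin{equation}\label{eq:lambda}
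\lambda(\cS)\gtrsim1,\qquad\max\lambda\lesssim\frac1{|G||H|},\qquad|\cS-\cS|\lesssim|G||H|,
\end{equation}
and $\iota\cS-\iota\cS\subseteq8A-8A+H$.

\smallskip
\emph{The quadratic phase.} Define a bicharacter on $\widetilde V$ by $\beta(v,w)=\xi_v(x_w)\overline{\omega(b_v,\iota w)}$. Since $\omega=1$ on $H\times V_0$,
$$\beta(v,w)\overline{\beta(w,v)}=\omega(\iota v,\iota w)\,\omega(b_v,b_w)^{-4}=1.$$
So $\beta$ is symmetric and defines an abelian extension of $\widetilde V$ by the circle. The circle is divisible, so the extension splits. This gives a unimodular function $Q$ with $Q(v+w)=Q(v)Q(w)\beta(v,w)$.

For $y\in G$ put $g_y(v)=f(y+x_v)\overline{Q(v)}\lambda(v)$, and consider
$$M=\E_y\sum_{a\in\widetilde V}\Big|\sum_vg_y(v+a)\overline{g_y(v)}\Big|^2.$$
Write $\lambda_a(v)=\lambda(v+a)\lambda(v)$. The inner sum equals
$$\overline{Q(a)}\sum_v\Delta_{x_a}f(y+x_v)\overline{\beta(a,v)}\lambda_a(v).$$
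Apply Parseval's identity in $y$ and keep only the frequency $\xi_a$. This gives
$$M\ge\sum_a\Psi(a,b_a),\qquad\text{where}\quad\Psi(a,c)=P(\iota a)\Big|\sum_v\omega(c,\iota v)\lambda_a(v)\Big|^2.$$
The function $\Psi$ is doubly positive on $\widetilde V\times V$, because translations and modulations on $\widetilde V$ form a projective representation. By Lemma~\ref{lem:positive}, $M\ge\sum_a\Psi(a,b_a+t)$ for every $t\in V$. Averaging over $t\in5A-5A$, we obtain
$$M\gtrsim\frac1{|G|}\sum_{a\in\cS-\cS}\ \sum_{c\in A-A}\Psi(a,c).$$

Let $\nu(a)$ be the sum of $\lambda_a(v)$ over those $v$ with $v,v+a\in\cS$. It is supported on $\cS-\cS$. By Lemma~\ref{lem:positive} and~\eqref{eq:isotropy},
\begin{align*}
\sum_{c\in A-A}\Psi(a,c)&\ge|A|\,\E_{c,c'\in A}\Psi(a,c-c')\\
&=|A|\,P(\iota a)\sum_{v,v'}\lambda_a(v)\lambda_a(v')\,q_A(\iota v-\iota v')\gtrsim|G|\,P(\iota a)\,\nu(a)^2.
\end{align*}
Lemma~\ref{lem:positive} with $F=P$ and $D=A$ also gives
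$$\sum_aP(\iota a)\nu(a)=\sum_{v,v'\in\cS}\lambda(v)\lambda(v')P(\iota v-\iota v')\gtrsim1.$$
By Cauchy--Schwarz and~\eqref{eq:lambda}, we conclude that $M\gtrsim\sum_aP(\iota a)\nu(a)^2\gtrsim1/(|G||H|)$.

On the other hand, Parseval's identity on $\widetilde V$ shows that $M\le\max_{y,\chi}|\sum_vg_y(v)\chi(v)|^2\cdot\max\lambda$, where $\chi$ runs over characters. So for some $y$ and $\chi$,
\begin{equation}\label{eq:correlation}
\big|\E\,f(y+x_{v_1}+\dots+x_{v_k})\,(\overline Q\chi)(v_1+\dots+v_k)\big|\gtrsim1.
\end{equation}
The second factor is a $2$-product in $v_1,\dots,v_k$.

\smallskip
\emph{The law of the steps.} The law of $x_{v_i}$ is invariant under $\pr H$. Doubling on $V_0/H$ has a kernel of size $|V_0/(2V_0+H)|\lesssim1$. Hence for every $w$,
$$\Prob(\iota v_i=w)=|H|^{-1}\,\Prob(2Y_i\in w+H)\lesssim1/|G|.$$
Moreover, $\iota v_i$ lies in $\Omega=4A-4A+H$. As $\pr$ is injective on $A$, each fibre of $\pr$ meets $\Omega$ in at most $|\Omega+A|/|A|\lesssim1$ points. So $x_{v_i}$ takes each value with probability $\lesssim1/|G|$. Lemma~\ref{lem:extend}, with $G_1=\pr H$ and $s=O(r)$, now turns~\eqref{eq:correlation} into $\|f\|_{k,2}\gtrsim1$. \qed

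\subsection{Proofs of the four lemmas}

\subsubsection{The set of large Fourier coefficients}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Put $\theta^2=\eta^8/2$. We have $\eta^8=\E_x\sum_\xi P(x,\xi)^2\le\E_x\max_\xi P(x,\xi)$. So there is a set $A_0$ of size at least $\theta^2|G|$ on which $\pr$ is injective and $P\ge\theta^2$.

For nonempty $A'\subseteq A_0$, choose phases $c_a$ so that $T=\E_{a\in A'}c_aW_a$ satisfies $\langle Tf,f\rangle\ge\theta$. Then $T$ has a singular value at least $\theta$. Expanding $\tr(TT^*TT^*)\ge\theta^4$ shows that $A'$ has at least $\theta^4|A'|^4/|G|$ additive quadruples. Taking $A'=A_0$ and applying Balog--Szemer\'edi--Gowers gives the set $A$.

Now let $A'\subseteq A$. By convexity of the squared Hilbert--Schmidt norm,
$$\theta^6\le\|T^*TT^*\|_{\mathrm{HS}}^2\le\E_{a\in A'}\|T^*W_aT^*\|_{\mathrm{HS}}^2=\E_{a\in A'}\tr(TT^*\,W_a\,T^*T\,W_a^*).$$
Both $TT^*$ and $T^*T$ are combinations of the $W_z$ with $z\in A-A$, with coefficients of modulus at most $1/|A'|$. Since $W_aW_zW_a^*=\omega(a,z)W_z$, the right side is at most $|G||A'|^{-2}\sum_{z\in A-A}q_{A'}(z)^{1/2}$. Cauchy--Schwarz gives~\eqref{eq:isotropy}.
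\end{proof}

\subsubsection{Slowly growing random walks}

The next lemma is a variant of Raghavan's result on minimisers~\cite[Section~3]{Rag}. The idea of conditioning one summand on a long sum is taken from there.

\begin{lem}\label{lem:growth}
Let $\sigma[\bX]\le\rho$ with $\rho>0$, and let $L\ge1$ be an integer. Then $\bX$ has a refinement $\bY$ with $\Ent[\bY]\ge\Ent[\bX]-L\rho$ and $h_{\bY}(2^L)\le\Ent[\bY]+4L\rho$.
\end{lem}

\begin{proof}
For refinements $\bY$ put $J(\bY)=\sigma[\bY]+(\Ent[\bX]-\Ent[\bY])/L$. Both terms are nonnegative. Choose $\bY$ with $J(\bY)\le\min\{\rho,\ \inf J+2^{-L}\rho\}$. This gives the first claim and $\sigma[\bY]\le\rho$.

Write $h=h_{\bY}$. For $m\ge2$, take $m$ independent copies $Y_1,\dots,Y_m$ of $\bY$. Let $\bY'$ be $Y_1$, with side information consisting of that of all the copies together with $Y_1+\dots+Y_m$. Then
$$\Ent[\bY']=h(1)+h(m-1)-h(m),\qquad\Ent[\bY'+\bY']\le h(2)+h(2m-2)-h(2m).$$
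For the inequality we have replaced the two long sums in the conditioning by their total. Since $J(\bY')\ge J(\bY)-2^{-L}\rho$, it follows that
$$h(2m)-h(2m-2)\le(1+1/L)\big(h(m)-h(m-1)\big)+2^{-L}\rho.$$
Summing over $2\le m\le n$, where $1\le n\le2^L$, gives
$$h(2n)-h(1)\le(1+1/L)\big(h(n)-h(1)\big)+2\rho.$$
After $L$ iterations we get $h(2^L)-h(1)\le2(e-1)L\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Apply Lemma~\ref{lem:growth} to a uniform element $X$ of $S$, with $L=\lceil\log_2(4k)\rceil$, to obtain $\bY=(X,\Xi)$. Let $\ell$ be the value of $\log(|S|\,\Prob(X=x\mid\Xi))$ at $x=X$. Then $\E\ell\le L\rho$, and the negative part of $\ell$ has mean at most $1$. So the event $I=\{\ell\le16L\rho\}$ fails with probability at most $1/8$.

Add the indicator of $I$ to the side information. Call an outcome of the side information \emph{good} if $I$ holds and $\Prob(I\mid\Xi)\ge1/2$. The outcome is good with probability at least $1-2\Prob(I^c)\ge3/4$. Given a good outcome, all the probabilities of $X$ are at most $2e^{16L\rho}/|S|$.

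Take $4k$ independent copies $X_1,\dots,X_{4k}$ with this side information, and an independent uniform $X_0\in S$. By (E1), the conditional entropy of $X_0+\dots+X_{4k}$ is at most
$$h_{\bY}(4k)+\Ent[X_0+\bY]-\Ent[\bY]\le4L\rho+\log|S+S|\le\log|S|+5L\rho.$$
For each outcome, the entropy of this sum is at least $\log|S|$. By Markov's inequality it is at most $\log|S|+10L\rho$ with probability at least $1/2$. Also, at least $k$ copies are good with probability at least $2/3$.

Fix an outcome with both properties, and let $Y_1,\dots,Y_k$ be $k$ good copies conditioned on it. Discarding independent summands does not increase entropy. So $X_0+Y_1+\dots+Y_k$ takes some value $z$ with probability at least $e^{-10L\rho}/|S|$. This says that $\Prob(Y_1+\dots+Y_k\in z-S)\ge e^{-10L\rho}$.
\end{proof}

\subsubsection{Small torsion}

We first combine Lemma~\ref{lem:growth} with (E4), in order to control the dependence on the prime.

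\begin{lem}\label{lem:modp}
There is an absolute constant $C_0$ such that every mixture $\bX$ in $\F_p^n$ admits a subspace $K$ with
$$\log|K|+2\Ent[\bX/K]-\Ent[\bX]\le C_0\,\sigma[\bX]\log p.$$
\end{lem}

\begin{proof}
The left side is $2\dist(\bX;K)$. As there are finitely many subspaces, it suffices to bound it by $O(\rho\log p)$ for each $\rho>\sigma[\bX]$. Put $N=2p^3$ and $L=\lceil\log_2(p^2N)\rceil$, and let $R=4L\rho=O(\rho\log p)$. Take $\bY$ from Lemma~\ref{lem:growth} and write $h=h_{\bY}$. Then $\dist(\bX;-\bY)\le R$. Let $Y_0,\dots,Y_N$ be independent copies of $\bY$. All entropies below are conditioned on the side information of the copies involved.

We claim that for all $\lambda_1,\dots,\lambda_N\in\{0,\dots,p-1\}$,
\begin{equation}\label{eq:forms}
\Ent(Y_0+\lambda_1Y_1+\dots+\lambda_NY_N)\le h(1)+3R.
\end{equation}
Write $\sum_i\lambda_iY_i=\sum_{j=1}^pT_j$ with $T_j=\sum_{i:\lambda_i\ge j}Y_i$. Let $T'_1,\dots,T'_p$ be independent sums of $pN$ copies each, independent of $Y_1,\dots,Y_N$, with $Y_0$ among the summands of $T_1'$. By data processing, subadditivity and the concavity of $h$,
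\begin{align*}
\Ent\Big(\sum_j(T_j+T'_j)\Big)-h(p^2N)&\le\Inf\big((T_j)_j:(T_j+T'_j)_j\big)\\
&\le p\big(h(pN+N)-h(pN)\big)\le\frac{pNR}{pN-1}\le2R.
\end{align*}
Discarding the auxiliary summands proves~\eqref{eq:forms}.

Let $M$ be uniform in $\mathrm{GL}_N(\F_p)$ and put $Z_i=\sum_{j=1}^NM_{ij}Y_j$. Let $\mathcal F_i$ consist of $M$, $Z_1,\dots,Z_{i-1}$ and the side information of $Y_1,\dots,Y_N$. Put $\alpha_i=\Ent(Z_i\mid\mathcal F_i)$. The law of $M$ is invariant under row operations, so
$$\Ent(Z_{i+1}\mid\mathcal F_i)=\Ent(Z_i+Z_{i+1}\mid\mathcal F_i)=\alpha_i,\qquad\Inf(Z_i:Z_{i+1}\mid\mathcal F_i)=\alpha_i-\alpha_{i+1}.$$
The $\alpha_i$ are thus nonincreasing. Their mean is $h(1)$, and $\alpha_1\le h(1)+3R$ by~\eqref{eq:forms}. Hence $\alpha_{N/2+1}\ge h(1)-3R$, and some $i\le N/2$ has $\alpha_i-\alpha_{i+1}\le6R/p^3$.

Let $Z'_w,Z''_w$ be $Z_i,Z_{i+1}$ conditioned on a value $w$ of $(\mathcal F_i,Z_i+Z_{i+1})$. By (E3), $\E_w\dist(Z'_w;Z''_w)\le18R/p^3$. Also $\E_w\Ent(Z'_w)=\alpha_{i+1}\ge h(1)-3R$, so~\eqref{eq:forms} gives $\E_w\dist(-\bY;Z'_w)\le5R$. Choose $w$ with
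$$\dist(-\bY;Z'_w)+p^3\dist(Z'_w;Z''_w)\le23R.$$
Then (E4) and the triangle inequality give a subspace $K$ with $\dist(\bX;K)=O(R)$.
\end{proof}

The descent through subgroups in the next proof is modelled on the deduction of the weak polynomial Freiman--Ruzsa theorem over $\Z$ by Green, Manners and Tao~\cite{GMT}.

\begin{proof}[Proof of Lemma~\ref{lem:subgroups}]
Let $X$ be uniform on $A$, so that $\sigma[X]=O(r)$. Starting from $V$, we define decreasing subgroups $V_p$, taking the primes $p\le k$ in increasing order. Among the subgroups $V'$ of $p$-power index in the previous one, let $V_p$ be a smallest minimiser of
$$\sigma[X_{V'}]+\frac{\Ent[X/V']}{C_0\log p}.$$
The previous subgroup is itself a candidate. So at each stage $\Ent[X/V']$ increases by at most $C_0\log p$ times the decrease in $\sigma[X_{V'}]$. Summing over the stages gives
\begin{equation}\label{eq:descent}
\sigma[X_{V_p}]=O(r),\qquad\Ent[X/V_p]=O(r\log p).
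\end{equation}

\emph{Equidistribution modulo $p$.} Translate each conditional law of $X_{V_p}$ into $V_p$, and let $\bZ$ be the resulting mixture in the vector space $\mathcal V=V_p/pV_p$. Choose $K\le\mathcal V$ minimising $\log|K|+2\Ent[\bZ/K]$. Lemma~\ref{lem:modp} applied to $\bZ/K$, together with this minimality, gives $\Ent[\bZ/K]\le C_0\sigma[\bZ/K]\log p$. By (E2), the preimage of $K$ in $V_p$ is then also a minimiser of the functional above. Therefore $K=\mathcal V$, and Lemma~\ref{lem:modp} applied to $\bZ$ gives $\log|\mathcal V|-\Ent[\bZ]=O(r\log p)$.

Combine this with~\eqref{eq:descent} and average over cosets. We find a set $A'=A\cap(a_0+V_p)$ with $|A'|\gtrsim_p|G|$ which meets $\gtrsim_p|\mathcal V|$ cosets of $pV_p$. Since $|A'+A'|\lesssim_p|A'|$, each such coset contains $\lesssim_p|A'|/|\mathcal V|$ points of $A'$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
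\sum_{\chi\in\widehat{\mathcal V}}|\E_{a\in A'}\chi(a-a_0)|^2\lesssim_p1.
\end{equation}

\emph{The radical.} Let $H_p=\{h\in V_p:\omega(h,v)=1\text{ for all }v\in V_p\}$. By Lemma~\ref{lem:positive} and~\eqref{eq:isotropy}, every nonempty $S\subseteq A'$ satisfies
\begin{equation}\label{eq:count}
|S|\lesssim_p\max_{s'\in S}\sum_{s\in S}q_{A'}(s-s').
\end{equation}
First let $S$ be a set of representatives of $A'$ modulo $H_p$. The function $q_{A'}$ is $H_p$-invariant, and its total sum is $|V|/|A'|\lesssim_p|G|$. Thus $|A'+H_p|=|S||H_p|\lesssim_p|G|$. By Ruzsa covering, $H_p$ is covered by $p^{O(r)}$ translates of $A-A$.

Next let $S$ consist of those representatives $s$ for which $ps$ lies in a given coset of $H_p$. For fixed $s'\in S$, the characters $\omega(s-s',\cdot)$ of $V_p$ are distinct and trivial on $pV_p$. So~\eqref{eq:parseval} and~\eqref{eq:count} give $|S|\lesssim_p1$. It follows that $|p\cdot A'+H_p|\gtrsim_p|G|$.

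Put $n_p=|V_p/(pV_p+H_p)|$. The set $p\cdot A'+H_p$ lies in one coset of $pV_p+H_p$, while $A'$ meets $\gtrsim_pn_p$ such cosets. Hence
$$|A'+p\cdot A'+H_p|\gtrsim_pn_p|G|.$$
We bound the left side by binary expansion, as in~\cite{Bukh}. Write $D=A-A$ and take $F$ with $3D\subseteq D+F$ and $|F|\le e^{O(r)}$. If $m\cdot D\subseteq D+F'$, then both $(2m)\cdot D$ and $(2m+1)\cdot D$ lie in $D+F+2\cdot F'$. So $p\cdot A'$ is covered by $p^{O(r)}$ translates of $D$, and the left side is $\lesssim_p|3A-2A|\lesssim_p|G|$. Therefore $n_p\lesssim_p1$. Since $|\pr V_p|\ge|A'|$, we also have
$$|G/(pG+\pr H_p)|\le|G/\pr V_p|\,n_p\lesssim_p1.$$

\emph{Conclusion.} Let $V_0$ and $H$ be the groups $V_p$ and $H_p$ for the largest prime $p\le k$. The first two items have been shown. For any prime $p\le k$, the index of $V_0$ in $V_p$ is coprime to $p$, so these groups have the same Sylow $p$-subgroup. The same holds for $H$ and $H_p$, because elements of coprime orders are orthogonal under $\omega$. The quotients in the third item depend only on these Sylow subgroups, so that item follows too.
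\end{proof}

\subsubsection{Making the steps uniform}

We add to each step a random point of a progression, in the spirit of Chang's covering lemma~\cite{Chang}. Long progressions allow us to use only $O(s)$ generators.

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Put $\mu_i(\chi)=\E\chi(x_i)$. This vanishes unless $\chi$ is trivial on $G_1$, and $\sum_\chi|\mu_i(\chi)|^2\le k^s$. Let $n=\lceil100s\rceil$, choose $t\in G^n$ uniformly at random, and put
$$\Pi(\chi)=\prod_{j=1}^n\big|\E_{a\in[k^2]}\chi(t_j)^a\big|^2.$$
If $\chi$ has order $m>k$, the expectation of each factor is $\Prob(a\equiv a'\bmod m)\le1/k$, where $a,a'$ are independent and uniform in $[k^2]$. So with probability at least $1/2$, these characters contribute at most $2k^{s+1-n}$ to $\sum_{i,\chi}|\mu_i(\chi)|^2\Pi(\chi)$.

For $2\le m\le k$, at most $|G/(mG+G_1)|\le m^s$ characters of order $m$ are trivial on $G_1$. For each of them, the probability that $\chi(t_j)=1$ for at least $0.9n$ indices is at most $2^{n/2}m^{-0.9n}\le m^{-0.4n}$. These probabilities sum to less than $1/2$. If $\chi(t_j)\ne1$, then $|\E_a\chi(t_j)^a|\le m/(2k^2)\le1/k$. So with probability greater than $1/2$, all these characters have $\Pi(\chi)\le k^{-n/5}$.

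Fix $t$ with both properties. Let $a_1,\dots,a_k$ be uniform in $[k^2]^n$, independent of each other and of the $v_i$. Let $\phi_i$ be the density of $x_i'=x_i+a_i\cdot t$ with respect to the uniform measure. Then
$$\|\phi_i-1\|_2^2\le2k^{s+1-n}+k^{s-n/5}\le k^{-18s}.$$
Put $w_i=\min\{1,1/\phi_i\}$, so that $\E[1-w_i(x_i')]\le k^{-9s}$. Inserting the factor $\prod_iw_i(x'_i)$ into the given correlation leaves it at least $k^{-s}/2$ in modulus.

The sum $\sum_ia_i$ takes at most $k^{3n}$ values. Restrict to the best value $\alpha$, and expand the indicator of $\sum_ia_i=\alpha$ in characters of $\Z^n$. For some $\theta\in[0,1]^n$ we get
$$\Big|\E\,g(\Sigma x'-\alpha\cdot t)\,U(v)\prod_iw_i(x'_i)\,e(\theta\cdot a_i)\Big|\ge\tfrac12k^{-s-3n}.$$
Generate each pair $(v_i,a_i)$ from $x'_i$ and independent auxiliary randomness, and fix the auxiliary randomness so as to preserve this inequality. Then $U(v)\prod_ie(\theta\cdot a_i)$ becomes a $2$-product in $x'$. Writing the expectation as an average over $G^k$ replaces $w_i$ by $\phi_iw_i\le1$. Hence $\|g\|_{k,2}\ge\frac12k^{-s-3n}$.
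\end{proof}

\section{Non-uniform sets of small discrepancy}

In this section we prove Theorem~\ref{thm:sharp}. By random rounding, it is enough to construct functions.

\begin{lem}\label{lem:round}
Fix $k>d\ge1$. For every bounded $F:G\to\C$ there is a set $A\subseteq G$ such that, as $|G|\to\infty$,
$$\|A-\delta\|_{U^{d+1}}\ge\tfrac14\|F\|_{U^{d+1}}-|\E F|-o(1),\qquad\disc_d(\Gamma^{(k)}_A)\le\|F\circ\Sigma\|_{\square^k_d}+o(1).$$
\end{lem}

\begin{proof}
Let $g$ be the real or the imaginary part of $F$, whichever has the larger $U^{d+1}$-norm. Put each $x$ in $A$ independently with probability $(1+g(x))/2$, and let $\epsilon=A-(1+g)/2$. A cube contributes to $\E\|\epsilon\|_{U^{d+1}}^{2^{d+1}}$ only if its base point coincides with another vertex. This expectation is therefore at most $2^{d+1}/|G|$, and we may fix $A$ with $\|\epsilon\|_{U^{d+1}}=o(1)$. Now write $A-\delta=\frac12(g-\E g)+(\epsilon-\E\epsilon)$. Both claims follow from the triangle inequality, \eqref{eq:easy} and the bounds $|\E g|\le\|g\circ\Sigma\|_{\square^k_d}\le\|F\circ\Sigma\|_{\square^k_d}$.
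\end{proof}

\subsection{The base $\pi$ is optimal}\label{sec:pi}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}$(i)$]
Let $F(x)=e(x^d/p)$ on $\F_p$. Then $\|F\|_{U^{d+1}}=1$ and $\E F=o(1)$. Put $\chi(y)=e(d!\,y_1\cdots y_d/p)$. Expanding the power gives
$$F(\Sigma x)=U_0(x)\prod_{B\in\binom{[k]}d}\chi(x_B),$$
where $U_0$ is a $(d-1)$-product. For a fixed integer $j\ne0$ and large $p$, repeated Cauchy--Schwarz shows that $\chi^j$ has correlation at most $(d/p)^{1/2^d}$ with every $(d-1)$-product.

Take any sets $S_B$, put $g_B=\chi S_B$, and fix $\tau>0$. The weak regularity lemma~\cite{FK} partitions $\F_p^B$ into $O_{d,\tau}(1)$ cells with two properties. The indicator of each cell is a $(d-1)$-product. The function $g'_B$ obtained by averaging $g_B$ on the cells satisfies $|\E(g_B-g'_B)U|\le\tau$ for all $(d-1)$-products $U$.

Once the variables outside $B$ are fixed, all the other factors in $\E\,U_0\prod_Bg_B$ form a $(d-1)$-product in $x_B$. Replacing the $g_B$ by the $g'_B$ one at a time therefore changes this average by at most $\binom kd\tau$.

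The function $\max\{\cos2\pi t,0\}$ has mean $1/\pi$ and an absolutely convergent Fourier series. So every cell $\mathcal C$ satisfies
$$|\E\,\one_{\mathcal C}g_B|\le\max_\theta\E\,\one_{\mathcal C}\max\{\re(e(\theta)\chi),0\}=\tfrac1\pi\,\E\one_{\mathcal C}+o(1).$$
Thus $\E\max\{|g'_B|-1/\pi,0\}=o(1)$, and $\E\prod_B|g'_B|\le\pi^{-\binom kd}+o(1)$. Since $\tau$ is arbitrary, $\|F\circ\Sigma\|_{\square^k_d}\le\pi^{-\binom kd}+o(1)$. Lemma~\ref{lem:round} completes the proof.
\end{proof}

\subsection{The power must grow with $k$}

Our examples are tensor powers of bracket polynomials, the familiar obstructions to uniformity in cyclic groups~\cite{Gow,GT}. We must show that no product can track the carries in a long sum, with a bound that decays exponentially in the dimension. This will follow from an inequality for theta functions.

On $\R^D$ let $\gamma(u)=e^{-\pi|u|^2}$, and put
\begin{equation}\label{eq:theta}
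\Theta(S,T)=\sum_{\kappa\in\Z^D}\gamma(S-\kappa)e(\kappa\cdot T)=\sum_{\kappa'\in\Z^D}\gamma(T-\kappa')e\big(S\cdot(T-\kappa')\big).
\end{equation}
The second equality is Poisson summation. Let $s_i,t_j$, for $i,j\ge1$, be independent and uniform in $[0,1)^D$. Define
$$\cE_n=\sup\Big|\E\,\Theta(S,T)\prod_{1\le i,j\le n}v_{ij}(s_i,t_j)\Big|,\qquad S=\sum_{i=0}^ns_i,\quad T=\sum_{j=0}^nt_j,$$
where the supremum is over all $s_0,t_0\in\R^D$ and all bounded measurable functions $v_{ij}$. Since $\int\gamma=1$, we have $\cE_n\le1$.

\begin{lem}\label{lem:theta}
The following hold.
\begin{enumerate}
\item Let $n\ge2$ be even, let $m\ge n$, and put $S=s_0+\dots+s_m$. Given bounded $v_{ij}$, let $A_j=\E_te(\kappa\cdot t)\prod_{i=1}^mv_{ij}(s_i,t)$. Then
$$\E_{s_1,\dots,s_m}\sum_\kappa\gamma(S-\kappa)\prod_{j=1}^n|A_j|\le\cE_n.$$
\item For every integer $\ell\ge3$ we have $\cE_{2\ell+2}\le(e/\ell)^{D/8}$.
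\end{enumerate}
\end{lem}

\begin{proof}
\emph{Item 1.} By fixing $s_{n+1},\dots,s_m$ we may assume $m=n$. By the AM--GM inequality, it suffices to treat $|A_j|^n=A_j^{n/2}\overline{A_j}{}^{\,n/2}$ in place of the product. The substitution $t\mapsto-t\bmod1$ shows that $\overline{A_j}$ has the same form as $A_j$. Expanding the $n$ factors gives one of the averages in the definition of $\cE_n$.

\emph{Item 2.} Let $n\ge2$ be even, and consider one of the averages defining $\cE_{n+2}$. Write it as $\E\,v_{11}(s_1,t_1)\Phi(s_1,t_1)$, where $\Phi$ is obtained by averaging all other factors over all other variables. Its square is at most $\|\Phi\|_2^2$ in modulus. We compute $\Phi$ in two ways.

Use the first series in~\eqref{eq:theta} and average over $t_2,\dots,t_{n+2}$. With $\sigma=(s_2,\dots,s_{n+2})$, this gives
$$\Phi(s,t)=\E_\sigma\sum_\kappa a_\sigma(s-\kappa)\,w_\sigma(t)\,e(\kappa\cdot t),$$
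where $w_\sigma(t)=\prod_{i\ge2}v_{i1}(s_i,t)$ and
$$a_\sigma(s_1-\kappa)=\gamma(S-\kappa)\,e(\kappa\cdot t_0)\prod_{j\ge2}A_j.$$
Each point of $\R^D$ is uniquely of the form $s_1-\kappa$, so this defines a bounded function $a_\sigma$ on $\R^D$. By Item~1, $\E_\sigma\|a_\sigma\|_1\le\cE_n$.

Now use the second series and average over $s_2,\dots,s_{n+2}$. With $\tau=(t_2,\dots,t_{n+2})$, this gives
$$\Phi(s,t)=\E_\tau\sum_{\kappa'}b_\tau(t-\kappa')\,w'_\tau(s)\,e\big(s\cdot(t-\kappa')\big),$$
where $w'_\tau$ is bounded and
$$|b_\tau(t_1-\kappa')|=\gamma(T-\kappa')\prod_{i\ge2}\Big|\E_se(-\kappa'\cdot s)\,e(s\cdot t_0)\prod_{j\ge1}e(s\cdot t_j)v_{ij}(s,t_j)\Big|.$$
Item~1, applied to the conjugates with the two sets of variables exchanged, gives $\E_\tau\|b_\tau\|_1\le\cE_n$.

Take the inner product of the two expressions for $\Phi$. With $u=s-\kappa$ and $v=t-\kappa'$, the phase $e(\kappa\cdot t-s\cdot(t-\kappa'))$ equals $e(-u\cdot v)$. Hence
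$$\|\Phi\|_2^2=\E_{\sigma,\tau}\int_{\R^D}\!\int_{\R^D}\widetilde a(u)\,\widetilde b(v)\,e(-u\cdot v)\,du\,dv,$$
where $|\widetilde a|\le|a_\sigma|$ and $|\widetilde b|\le|b_\tau|$.

Let $\ell'=\ell/(\ell-1)$. By Beckner's sharp Hausdorff--Young inequality~\cite{Bec}, the Fourier transform $L^{\ell'}(\R^D)\to L^\ell(\R^D)$ has norm $\big((\ell')^{1/\ell'}/\ell^{1/\ell}\big)^{D/2}\le(e/\ell)^{D/(2\ell)}$. A bounded function $a$ satisfies $\|a\|_{\ell'}\le\|a\|_1^{1/\ell'}$. So the inequalities of H\"older and Jensen give $\|\Phi\|_2^2\le(e/\ell)^{D/(2\ell)}\cE_n^{2/\ell'}$. We have shown that
$$\cE_{n+2}\le(e/\ell)^{D/(4\ell)}\,\cE_n^{1-1/\ell}.$$
Iterate this $\ell$ times from $\cE_2\le1$. The resulting exponent of $e/\ell$ is $\frac D4\big(1-(1-1/\ell)^\ell\big)\ge D/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}$(ii)$]
Since $\|A-\delta\|_{U^{d+1}}$ takes arbitrarily small positive values, \eqref{eq:easy} forces $E\ge1$. We may therefore assume that $k$ is large in terms of $d$. Fix $D$, let $q$ be a prime tending to infinity, and put $N=q+1$. On $G=\Z_N^D\times(\Z_q^D)^{d-1}$ define
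$$F(x,z_1,\dots,z_{d-1})=e\Big(\frac1q\sum_{a=1}^D\widetilde x_a\,z_{1,a}\cdots z_{d-1,a}\Big),$$
where $\widetilde x\in\{0,\dots,N-1\}^D$ is the representative of $x$.

\smallskip
\emph{The Gowers norm.} In the average over cubes that defines $\|F\|_{U^{d+1}}^{2^{d+1}}$, fix the cube in $\Z_N^D$. What remains is the mean of a multilinear phase in the $d-1$ other cubes, and is thus nonnegative. It equals $1$ if the representatives of the fixed cube form a cube in $\Z^D$. This happens whenever its base point and its $d+1$ sides have all their coordinates in $[0,N/(d+2))$. Therefore
$$\|F\|_{U^{d+1}}\ge\theta^D,\qquad\text{where }\theta=(d+2)^{-(d+2)/2^{d+1}}.$$

\emph{The correlation with products.} Put $\ell=\lfloor(k-d-2)/4\rfloor$ and $n=2\ell+2$, so that $2n+d-2\le k$. In the average attaining $\|F\|_{k,d}$, leave only the following components free:
\begin{itemize}
\item the $x$-components $x_1,\dots,x_n$ of the first $n$ variables;
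\item the $z_1$-components $y_1,\dots,y_n$ of the next $n$ variables;
\item for each $2\le l\le d-1$, the $z_l$-component $w_l$ of one further variable.
\end{itemize}
Fix all the other components so that the modulus does not decrease, and absorb the resulting shifts by translating free components. Write $x=\sum_ix_i$ and $y=\sum_jy_j$.

Apply Cauchy--Schwarz once for each $w_l$, duplicating it to $w_l,w'_l$. This removes every factor of the product that does not involve all the $w_l$. Each remaining factor involves at most two of the $x_i$ and $y_j$. We obtain
$$\|F\|_{k,d}^{2^{d-2}}\le\E_{w,w'}\Big|\E\,e\Big(\frac1q\sum_a\widetilde x_ay_ah_a\Big)\,\alpha(x_1,\dots,x_n)\,\beta(y_1,\dots,y_n)\prod_{i,j}v_{ij}(x_i,y_j)\Big|.$$
Here $h_a=\prod_l(w_{l,a}-w'_{l,a})$, and the bounded functions $\alpha,\beta,v_{ij}$ depend on $w,w'$. With probability $1-o(1)$ all the $h_a$ are nonzero, and then we may rescale the $y_j$ to make them equal to $1$.

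One more application of Cauchy--Schwarz removes $\beta$ and duplicates the $x_i$. Fix the duplicates and absorb the factors containing them into the $v_{ij}$. The average over the $y_j$ then factorises. So for some bounded $v_{ij}$,
$$\|F\|_{k,d}^{2^{d-1}}\le\E_{x_1,\dots,x_n}\prod_{j=1}^n\Big|\E_{y\in\Z_q^D}\,e(\widetilde x\cdot y/q)\prod_{i=1}^nv_{ij}(x_i,y)\Big|+o(1).$$
Write $\widetilde x=\sum_i\widetilde x_i-N\kappa$, where $\kappa\in\{0,\dots,n-1\}^D$ is the carry. Since $N\equiv1\pmod q$, we may replace $e(\widetilde x\cdot y/q)$ by $e(\kappa\cdot y/q)$, after conjugating and changing the $v_{ij}$.

Now sample $\widetilde x_i=\lfloor Ns_i\rfloor$ and $y=\lfloor qt\rfloor$, and put $S=s_1+\dots+s_n$. Then $\kappa=\lfloor S\rfloor$ with probability $1-o(1)$, and $e(\kappa\cdot y/q)=e(\kappa\cdot t)+o(1)$. As $\gamma(S-\lfloor S\rfloor)\ge e^{-\pi D}$, Lemma~\ref{lem:theta} gives
$$\|F\|_{k,d}^{2^{d-1}}\le e^{\pi D}(e/\ell)^{D/8}+o(1)\le k^{-D/16}+o(1).$$

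\emph{Conclusion.} Both $|\E F|$ and $\|F\circ\Sigma\|_{\square^k_d}$ are at most $\|F\|_{k,d}\le k^{-D/2^{d+3}}+o(1)$. Because $k$ is large, $k^{-1/2^{d+3}}\le\theta/8$. Apply the assumed inequality to the sets given by Lemma~\ref{lem:round}, and let $q\to\infty$. This yields $K(\theta^D/8)^E\le k^{-D/2^{d+3}}$. Letting $D\to\infty$, we conclude that
$$E\ge\frac{\log k}{4(d+2)\log(d+2)}.\qedhere$$
\end{proof}

\end{document}
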